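\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\wTC}{\mathrm{wTC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CD}{C_{\Delta}}

\begin{document}

\title{A short proof of the Ganea-type product formulas for weak topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the two theorems of Garc\'{\i}a Calcines and
Vandembroucq on the Ganea conjecture for topological complexity. It rests on
counting the chords of a round sphere through one or two given points. It also
shows that the second theorem holds without its dimension hypothesis.
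\end{abstract}

\section*{Introduction}

Farber's topological complexity $\TC(X)$ \cite{Far} is the least $m$ such that
$X\times X$ is covered by $m+1$ open sets, on each of which a path from $x$ to
$y$ can be chosen continuously in $(x,y)$. It is a close relative of the
Lusternik--Schnirelmann category, for which Ganea \cite{Ganea} asked whether
$\cat(X\times S^n)=\cat(X)+1$ for all finite complexes $X$ and all $n\geq 1$.
Iwase \cite{Iwase} showed that the answer is no. The equality does hold under
suitable stability conditions, as proved by Rudyak \cite{Rudyak} and, by means of
the weak category, by Strom \cite{Strom}.

The corresponding question for topological complexity, known as the $\TC$-Ganea
conjecture, concerns the equality
\[
\TC(X\times S^n)=\TC(X)+\TC(S^n).
\]
Jessup, Murillo and Parent \cite{JMP} proved it for formal simply connected
rational spaces of finite type when $n\geq 2$. Gonz\'alez, Grant and Vandembroucq
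\cite{GGV} found a counterexample for even $n$. Garc\'{\i}a Calcines and
Vandembroucq \cite[Theorems 11 and 20]{GV} then obtained two sufficient
conditions, expressed through the weak topological complexity $\wTC(X)$ and a
stable variant $\sigma\wTC(X;2)$. Their proofs translate both invariants into
weak categories of the cofibre $\CD(X)$ of the diagonal and construct a homotopy
section of $\Sigma \CD(X\times S^n)\to\Sigma(\CD(X)\times \CD(S^n))$. They also
use the description of $\CD(S^n)$ as the cone on a Whitehead square and, for even
$n$, the Berstein--Hilton Hopf invariant of that square.

In this paper we prove both results, as Theorems \ref{odd} and \ref{even}, with
none of these steps. We work with maps defined on $X\times X$ itself, so that the
passage to a product of spaces is an equality of maps. All that we need about the
sphere comes from the formula $(x,y,t)\mapsto(1-t)x+ty$. An interior point of the
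ball lies on one chord issuing from a fixed point of the sphere, and two distinct
interior points lie on one chord, which can be traversed in two directions. These
counts give maps of spheres of degree $\pm1$ and, for even $n$, of degree $\pm2$.

The plan of smashing a stably non-trivial diagonal with a sphere is that of
\cite{Strom} and \cite{GV}, and we use the Freudenthal theorem as \cite{GV} does.
The second chord count is a geometric counterpart of Farber's computation
\cite{Far} of the square of the basic zero-divisor of $S^n$. The chord map
expresses in coordinates the classical fact that $\CD(S^n)$ is the Thom space of
a stably trivial bundle, and the join is used as in the Hopf construction.

Section 1 contains the definitions and the two chord counts. The product formulas
are proved in Section 2. In Section 3 we apply the same argument to products with
several spheres.

\section{Preliminaries}

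Spaces are compactly generated and well-pointed, $X$ and $Y$ are connected
CW-complexes, and $n\geq1$. We put $I=[0,1]$ and
$\Sigma A=A\wedge(I/\partial I)$, and write $A_+$ for $A$ with a disjoint base
point. A map is \emph{trivial} if it is null-homotopic. For a map $f:A\to B$ and
an integer $d$, we say that $df$ is \emph{stably trivial} if $d\cdot\Sigma^Nf=0$
in the group $[\Sigma^NA,\Sigma^NB]$ for some $N\geq1$.

We use two standard results.
\begin{enumerate}
\item[(F1)] (Freudenthal; see \cite{Whitehead}.) If $B$ is $m$-connected and $A$
is a CW-complex with $\dim A\leq 2m$, then $\Sigma:[A,B]\to[\Sigma A,\Sigma B]$
is bijective. The hypothesis persists under suspension, so a non-trivial map
$A\to B$ is stably non-trivial.
\item[(F2)] (Farber \cite{Far}.) We have $\TC(X\times Y)\leq\TC(X)+\TC(Y)$.
Moreover $\TC(S^n)=1$ for odd $n$ and $\TC(S^n)=2$ for even $n$.
\end{enumerate}

\subsection{Weak topological complexity}

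We first write out the definitions of \cite{Weak} and \cite{GV}. The diagonal
$\Delta X\subset X\times X$ is a closed cofibration \cite{DE}, so its homotopy
cofibre is $\CD(X)=(X\times X)/\Delta X$. For $m\geq1$ let
\[
\delta^X_m:X\times X\longrightarrow \CD(X)^{\wedge m},\qquad
z\longmapsto[z]\wedge\dots\wedge[z].
\]
The sectional fat wedge of the diagonal is the subspace
$T^m\subset(X\times X)^{m+1}$ of tuples with at least one entry in $\Delta X$.
Collapsing $T^m$ gives $\CD(X)^{\wedge(m+1)}$ and turns the diagonal map
$X\times X\to(X\times X)^{m+1}$ into $\delta^X_{m+1}$. The definitions therefore
read as follows.

\begin{defin}
The \emph{weak topological complexity} $\wTC(X)$ is the least $m\geq0$ such that
$\delta^X_{m+1}$ is trivial. For $X$ of finite dimension, $\sigma\wTC(X;2)$ is the
least $m\geq0$ such that $2\delta^X_{m+1}$ is stably trivial.
\end{defin}

If $\TC(X)\leq m$, the diagonal map of $X\times X$ deforms into $T^m$
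\cite{Weak}. Hence $\wTC(X)\leq\TC(X)$. Since
$\delta^X_{m+1}(z)=\delta^X_m(z)\wedge[z]$, the triviality of $\delta_m^X$ implies
that of $\delta^X_{m+1}$. Thus
\begin{equation}\label{criterion}
\wTC(X)\geq m\quad\Longleftrightarrow\quad\delta^X_m\text{ is non-trivial.}
\end{equation}

From now on we regard $\delta^X_m$ as a pointed map on $(X\times X)_+$. This does
not affect its triviality, because a map into a connected space is trivial if and
only if it is freely null-homotopic. Nor does it affect the stable triviality of
its multiples, because $\Sigma(A_+)\simeq\Sigma A\vee S^1$ has $\Sigma A$ as a
retract.

\subsection{Chords of a sphere}

\begin{defin}
A map $f:A\to B$ \emph{supports} the integer $d$ if, for some $j\geq0$ and
$N\geq1$, there is a composite of degree $\pm d$ of the form
\[
S^N\xrightarrow{\ s\ }\Sigma^jA\xrightarrow{\ \Sigma^jf\ }\Sigma^jB
\xrightarrow{\ c\ }S^N.
\]
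\end{defin}

\begin{prop}\label{chords}
\begin{enumerate}
\item[(a)] For every $n$, the map $\delta_1^{S^n}$ supports $1$.
\item[(b)] For even $n$, the map $\delta_2^{S^n}$ supports $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ be the closed unit ball of $\mathbb{R}^{n+1}$ and let $S=S^n$ be its
boundary. The point $(1-t)x+ty$ lies in $S$ when $x,y\in S$ are equal or when
$t\in\{0,1\}$. So there is a well-defined \emph{chord map}
\[
c:\Sigma \CD(S)\longrightarrow D/S\cong S^{n+1},\qquad
[x,y]\wedge t\longmapsto(1-t)x+ty.
\]

(a) View $S^{n+1}$ as the unreduced suspension of $S$, based at a pole. Fix
$x_0\in S$ and define $s:S^{n+1}\to\Sigma(S\times S)_+$ by
$s[y,t]=(x_0,y)\wedge t$. The composite $c\circ\Sigma\delta^S_1\circ s$ is
\[
[y,t]\longmapsto(1-t)x_0+ty.
\]
Each interior point of $D$ lies on exactly one chord issuing from $x_0$. The
composite therefore maps $(S\setminus\{x_0\})\times(0,1)$ homeomorphically onto
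the interior of $D$, and everything else to the base point. Its degree is $\pm1$.

(b) View $S^{2n+1}$ as the join $S*S$, with points $[x,y,t]$, based at a point
with $t=0$. Define
\[
s:S^{2n+2}=\Sigma(S*S)\longrightarrow\Sigma^2(S\times S)_+,\qquad
[x,y,t]\wedge u\longmapsto(x,y)\wedge t\wedge u.
\]
This is well defined, since both ends of the join go to the base point. Identify
$\Sigma^2(\CD(S)^{\wedge2})$ with $\Sigma \CD(S)\wedge\Sigma \CD(S)$. The
composite
\[
g=(c\wedge c)\circ\Sigma^2\delta^S_2\circ s:
S^{2n+2}\longrightarrow(D/S)\wedge(D/S)\cong S^{2n+2}
\]
takes the complement of the connected open set $U=S\times S\times(0,1)^2$ to the
base point. On $U$ it is given by
\[
g(x,y,t,u)=\big((1-t)x+ty\big)\wedge\big((1-u)x+uy\big).
\]
Let $v$ and $w$ be distinct interior points of $D$. The line through them meets
$S$ in exactly two points, which can be named $x,y$ in two orders, and each order
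determines $t$ and $u$. So $v\wedge w$ has exactly two preimages. They depend
continuously on $(v,w)$, so $g$ is a local homeomorphism at both. They are
exchanged by the involution
\[
\tau(x,y,t,u)=(y,x,1-t,1-u)
\]
of $U$, and $g\circ\tau=g$ on $U$. Now $\tau$ swaps two factors of dimension $n$
and reverses two intervals, so it multiplies the orientation of $U$ by
$(-1)^{n^2}(-1)^2=(-1)^n$. For even $n$ the two local degrees of $g$ are therefore
equal, and their sum is $\deg g=\pm2$.
\end{proof}

\section{Product formulas}

Both parities are handled by the following lemma.

\begin{lem}\label{product}
Let $k,r\geq1$. If $\delta^Y_r$ supports $d$ and $d\,\delta^X_k$ is stably
non-trivial, then $\wTC(X\times Y)\geq k+r$.
\end{lem}

\begin{proof}
The projections of $X\times Y$ induce maps $\pi_X:\CD(X\times Y)\to \CD(X)$ and
$\pi_Y:\CD(X\times Y)\to \CD(Y)$. After identifying
$(X\times Y\times X\times Y)_+$ with $(X\times X)_+\wedge(Y\times Y)_+$, we have
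the equality of maps
\begin{equation}\label{smash}
\big(\pi_X^{\wedge k}\wedge\pi_Y^{\wedge r}\big)\circ\delta^{X\times Y}_{k+r}
=\delta^X_k\wedge\delta^Y_r.
\end{equation}
Suppose that $\wTC(X\times Y)<k+r$. By (\ref{criterion}) and (\ref{smash}), the
map $\delta^X_k\wedge\delta^Y_r$ is trivial. Choose
$g=c\circ\Sigma^j\delta^Y_r\circ s:S^N\to S^N$ of degree $\pm d$. Then
\[
\delta^X_k\wedge g=(\id\wedge c)\circ\Sigma^j(\delta^X_k\wedge\delta^Y_r)
\circ(\id\wedge s)
\]
is trivial too. But $g$ is homotopic to $\pm d$ times the identity of $S^N$, so
$\delta^X_k\wedge g$ represents $\pm d\cdot\Sigma^N\delta^X_k$. This contradicts
the hypothesis.
\end{proof}

\subsection{Odd dimensional case}

The first theorem is \cite[Theorem 11]{GV}.

\begin{thm}\label{odd}
Let $X$ be a $(p-1)$-connected CW-complex, $p\geq1$, with $\wTC(X)=k\geq2$ and
$\dim X\leq pk-1$. Then, for every $n$,
\[
\wTC(X\times S^n)\geq\wTC(X)+1.
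\]
If moreover $\wTC(X)=\TC(X)$, then $\TC(X\times S^n)\geq\TC(X)+1$ for every $n$,
with equality for odd $n$.
\end{thm}

\begin{proof}
The space $\CD(X)$ is the cofibre of a map between $(p-1)$-connected complexes.
Hence it is $(p-1)$-connected, and $\CD(X)^{\wedge k}$ is $(pk-1)$-connected. The
map $\delta^X_k$ is non-trivial and its domain has dimension at most $2(pk-1)$,
so it is stably non-trivial by (F1). Proposition \ref{chords}(a) and Lemma
\ref{product} give $\wTC(X\times S^n)\geq k+1$. If $k=\TC(X)$, then
\[
\TC(X)+1\leq\wTC(X\times S^n)\leq\TC(X\times S^n),
\]
and for odd $n$ the reverse inequality follows from (F2).
\end{proof}

\subsection{Even dimensional case}

The second theorem is \cite[Theorem 20]{GV}, where $X$ is also required to be
$(p-1)$-connected of dimension at most $pk-1$.

\begin{thm}\label{even}
Let $X$ be a connected finite dimensional CW-complex with
$\sigma\wTC(X;2)=k\geq2$. Then, for every even $n$,
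\[
\wTC(X\times S^n)\geq\sigma\wTC(X;2)+2.
\]
If moreover $\sigma\wTC(X;2)=\TC(X)$, then $\TC(X\times S^n)=\TC(X)+\TC(S^n)$ for
every $n$.
\end{thm}

\begin{proof}
By definition $2\delta^X_k$ is stably non-trivial, and hence so is $\delta^X_k$.
By Proposition \ref{chords} and Lemma \ref{product}, $\wTC(X\times S^n)$ is at
least $k+2$ for even $n$ and at least $k+1$ for odd $n$. If $k=\TC(X)$, then (F2)
gives
\[
\TC(X)+\TC(S^n)\leq\wTC(X\times S^n)\leq\TC(X\times S^n)\leq\TC(X)+\TC(S^n).
\qedhere
\]
\end{proof}

\section{Examples: products with several spheres}

The theorems of \cite{GV} cannot in general be iterated, since multiplying by a
large sphere destroys the bound on the dimension. Lemma \ref{product} involves no
such bound.

\begin{cor}\label{several}
Let $Y=S^{n_1}\times\dots\times S^{n_l}$, where exactly $a$ of the $n_i\geq1$ are
even. If $\TC(X)=k\geq1$ and $2^a\delta^X_k$ is stably non-trivial, then
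$\TC(X\times Y)=k+l+a$.
\end{cor}

\begin{proof}
Put $r_i=\TC(S^{n_i})$ and $r=r_1+\dots+r_l=l+a$. Smashing together the
composites of Proposition \ref{chords} shows that
$\delta^{S^{n_1}}_{r_1}\wedge\dots\wedge\delta^{S^{n_l}}_{r_l}$ supports $2^a$. As
in (\ref{smash}), this map factors through $\delta^Y_r$, so $\delta^Y_r$ also
supports $2^a$. Lemma \ref{product} gives the lower bound and (F2) the upper one.
\end{proof}

The next two examples use values of the invariants computed in \cite{GV}. These
values play no part in the proofs above.

\begin{ex}
The $7$-skeleton $X=S^3\cup e^7$ of $\mathrm{Sp}(2)$ has $\wTC(X)=\TC(X)=3$
\cite[Remark 4]{GV}. Since $7\leq3\cdot3-1$, the proof of Theorem \ref{odd} shows
that $\delta^X_3$ is stably non-trivial. Hence $\TC(X\times Y)=3+l$ for any
product $Y$ of $l$ odd dimensional spheres.
\end{ex}

\begin{ex}
The complex $X=S^8\cup e^{19}$ of \cite[Example 25]{GV} has
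$\sigma\wTC(X;2)=\TC(X)=3$. By Corollary \ref{several},
$\TC(X\times S^m\times S^n)=6$ whenever $m$ is odd and $n$ is even. For
$m\geq13$, the space $X\times S^m$ does not satisfy the dimension hypothesis of
\cite[Theorem 20]{GV}, since its dimension is $19+m>8\cdot4-1$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{DE} E. Dyer and S. Eilenberg. An adjunction theorem for locally
equiconnected spaces. \textit{Pacific J. Math.} \textbf{41} (1972), 669--685.

\bibitem{Far} M. Farber. Topological complexity of motion planning.
\textit{Discrete Comput. Geom.} \textbf{29} (2003), 211--221.

\bibitem{Ganea} T. Ganea. Some problems on numerical homotopy invariants.
\textit{Lecture Notes in Math.} \textbf{249} (1971), 23--30.

\bibitem{Weak} J. M. Garc\'{\i}a Calcines and L. Vandembroucq. Weak sectional
category. \textit{J. London Math. Soc.} \textbf{82} (2010), 621--642.

\bibitem{GV} J. M. Garc\'{\i}a Calcines and L. Vandembroucq. A study of the Ganea
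conjecture for topological complexity by using weak topological complexity.
arXiv:2307.12965 (2023).

\bibitem{GGV} J. Gonz\'alez, M. Grant and L. Vandembroucq. Hopf invariants for
sectional category with applications to topological robotics.
\textit{Q. J. Math.} \textbf{70} (2019), 1209--1252.

\bibitem{Iwase} N. Iwase. Ganea's conjecture on Lusternik--Schnirelmann category.
\textit{Bull. London Math. Soc.} \textbf{30} (1998), 623--634.

\bibitem{JMP} B. Jessup, A. Murillo and P.-E. Parent. Rational topological
complexity. \textit{Algebr. Geom. Topol.} \textbf{12} (2012), 1789--1801.

\bibitem{Rudyak} Y. B. Rudyak. On category weight and its applications.
\textit{Topology} \textbf{38} (1999), 37--55.

\bibitem{Strom} J. Strom. Two special cases of Ganea's conjecture.
\textit{Trans. Amer. Math. Soc.} \textbf{352} (2000), 679--688.

\bibitem{Whitehead} G. W. Whitehead. \textit{Elements of homotopy theory}.
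Graduate Texts in Mathematics \textbf{61}, Springer, 1978.

\end{thebibliography}
\end{document}
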